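\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gL}{\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\usepackage[colorlinks]{hyperref}
\begin{document}
\title{Galois groups of linearized polynomials\\ beyond the Hurwitz bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of $p$, and let $G\le\GL_n(q)$ act faithfully on a curve of genus $g\ge2$ in characteristic $p$. For instance, $G$ may be the Galois group of a $q$-linearized polynomial. The Lang map provides many such curves which violate the Hurwitz bound. We prove a converse: if $\abs G>200n^2(g-1)$, then after a small cyclic base change the curve is defined by $X^{(q)}=\Phi(t)X$, where $\Phi$ is a constant matrix times a product of Frobenius twists of one-parameter subgroups. We also prove that $\abs G\le84\,q^{3n/2}(g-1)$ unless $G$ has a normal Sylow $p$-subgroup, and that the exponent $3/2$ is best possible. Finally, we obtain $G_2(q)$ and ${}^3D_4(q)$ as monodromy groups of rational functions.
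\end{abstract}

\section{Introduction}
Abhyankar \cite{Abh}, Gow and McGuire \cite{GM}, M\"uller \cite{Mue} and others showed that very simple linearized polynomials, such as $L(X)-tX$, have large Galois groups. Here we go in the opposite direction. We assume that the Galois group is large compared with the genus of the splitting field, and we determine the shape of the equation.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, function fields have one variable over $k$, and $q=p^f$. If $X$ is a matrix or a vector, then $X^{(r)}$ is obtained by raising each entry to the $r$-th power. An \emph{additive} one-parameter subgroup of $\GL_n$ will mean
\[
u(t)=\exp(tA)=\sum_{i<p}\frac{t^iA^i}{i!},
\]
where $A$ is a matrix over $k$ with $A^p=0$. A \emph{multiplicative} one is a $\GL_n(k)$-conjugate of $\diag(t^{a_1},\dots,t^{a_n})$ with integers $a_j$. We call
\[
\Phi(t)=C\,u_{f-1}(t^{p^{f-1}})\cdots u_1(t^p)\,u_0(t)
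\]
a \emph{Lang matrix} if $C\in\GL_n(k)$ and the one-parameter subgroups $u_i$ are all additive or all multiplicative. For example, if $L(X)=\sum_{i=1}^na_iX^{q^i}$ with $a_i\in k$ and $a_n\ne0$, then the companion matrix of $L(X)-tX$ is the Lang matrix $C\diag(t,1,\dots,1)$.

\begin{theorem}\label{t:main}
Let $E/K$ be a Galois extension of function fields with group $G\le\GL_n(q)$, where $E$ has genus $g\ge2$. Suppose that
\[
\abs G>200\,n^2(g-1).
\]
Then there are a cyclic extension $k(t)/K$ of degree less than $5n$ and a Lang matrix $\Phi$ of size $n$ such that $E(t)$ is the splitting field of the system $x^{(q)}=\Phi(t)x$ over $k(t)$. The Galois module of solutions is the restriction of the given module $\FF_q^n$.
\end{theorem}

For $q=p$ this says that the curve of $E(t)$ is a component of the preimage of a coset of a one-parameter subgroup under the Lang map $X\mapsto X^{(p)}X^{-1}$. Proposition \ref{p:converse} is a partial converse. The method also yields a substitute for the Hurwitz bound $\abs G\le84(g-1)$.

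\begin{theorem}\label{t:bound}
Let $G\le\GL_n(q)$ act faithfully on a function field of genus $g\ge2$. If $G$ has no normal Sylow $p$-subgroup, then
\[
\abs G\le84\,q^{3n/2}(g-1).
\]
For $p=2$ and each prime $n\ge5$, the group $G=\GL_n(2)$ acts faithfully on a function field of some genus $g\ge2$ with $\abs G>\frac13\,2^{3n/2}(g-1)$.
\end{theorem}

In particular, $\SL_n(q)\le G\le\GL_n(q)$ implies $\abs G\le g^{1+O(1/n)}$ as $n\to\infty$, uniformly in $q$. For comparison, Stichtenoth \cite{Sti} and Henn \cite{Henn} classified the curves with at least $16g^4$ and $8g^3$ automorphisms, and Nakajima \cite{Nak} gave a quadratic bound for ordinary curves. In odd characteristic, Tafazolian recently proved a quadratic bound for positive $p$-rank \cite{Taf1} and classified curves of $p$-rank zero with large groups \cite{Taf2}. For fixed $n$, Theorem \ref{t:main} describes the curve as soon as $\abs G$ exceeds a constant multiple of $g$, whatever its $p$-rank.

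A second motivation is the problem of finding the monodromy groups of covers of bounded genus in characteristic $p$, see \cite{Gur} and \cite[Section 4.4]{Bur}. Corollary \ref{c:genus} shows that for groups of Lie type in characteristic $p$, of bounded rank and over large fields, Theorem \ref{t:main} applies to these covers. The classical groups occur in genus zero by Abhyankar's work, and the Suzuki and Ree curves provide ${}^2B_2$ and ${}^2G_2$. Cosets of root subgroups give two further families.

\begin{theorem}\label{t:exc}
The simple groups $G_2(q)$, $q\ge3$, and ${}^3D_4(q)$ are monodromy groups of separable rational functions over $k$, of degrees $(q^6-1)/(q-1)$ and $(q+1)(q^8+q^4+1)$ respectively.
\end{theorem}

Theorems \ref{t:main} and \ref{t:bound} rest on two propositions. If a place $P$ has ramification index $e$ and different exponent $d$ in a Galois extension, we set
\[
\sigma_P=\frac{d-e+1}{e}.
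\]
This number is nonnegative, and it vanishes exactly if the ramification is tame.

\begin{proposition}\label{p:main}
Let $E/k(t)$ be a finite Galois extension with group $G$, and let $\rho\colon G\to\GL_n(q)$ be a homomorphism.
\begin{itemize}
\item[(a)] Suppose that $E/k(t)$ is unramified outside $\infty$ and that $\sigma_\infty<1+\frac1{2n}$. Then there is $X\in\GL_n(E)$ such that $\gamma(X)=X\rho(\gamma)$ for all $\gamma\in G$, and $X^{(q)}X^{-1}$ is an additive Lang matrix.
\item[(b)] Suppose that $E/k(t)$ is unramified outside $\{0,\infty\}$ and that $\sigma_0+\sigma_\infty<\frac1{2n}$. Then the same holds with a multiplicative Lang matrix.
\item[(c)] Suppose that $E/k(t)$ is unramified outside $\infty$, that $q=p$, and that $\rho$ is irreducible and nontrivial. Then $n\ge2$ and
\[
\sigma_\infty\ge1+\frac1{3p^{\lfloor n/2\rfloor}+1}.
\]
\end{itemize}
\end{proposition}

\begin{proposition}\label{p:ram}
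Let $E/K$ be a Galois extension of function fields with group $G$, let $g$ be the genus of $E$, and suppose that $\eps=(2g-2)/\abs G$ satisfies $0<\eps<1/42$. Then one of the following holds.
\begin{itemize}
\item[(i)] $K=k(s)$, and $E/K$ is unramified outside $\{0,\infty\}$ and tame of index $m\ge1$ at $0$. We have $\sigma_\infty\le2(\eps+1/m)$, the number $\delta=m\sigma_\infty-1$ is positive, and
\[
\eps\ge\min\Bigl(\frac{\delta}{9m},\frac{\delta^2}{5}\Bigr).
\]
If $t^m=s$, then $E(t)/k(t)$ is unramified outside $\infty$, and its invariant $\sigma_\infty$ equals $1+\delta$.
\item[(ii)] There is a Galois extension $k(t)/K$ of degree at most $2$ such that $E(t)/k(t)$ is unramified outside $\{0,\infty\}$ and satisfies $\sigma_0+\sigma_\infty\le4\eps$. Moreover, $G$ has an element of order at least $1/(4\eps)$.
\end{itemize}
\end{proposition}

Granting these propositions, we first obtain Theorem \ref{t:main}. Its hypothesis says that $\eps<1/(100n^2)$. In case (ii), Proposition \ref{p:main}(b) applies to $E(t)/k(t)$. In case (i) with $m\ge5n$ we have $\sigma_\infty\le2(\eps+1/m)<1/(2n)$, so it applies to $E/k(s)$. In case (i) with $m<5n$ we have $\delta<1/(2n)$, for otherwise $\eps\ge1/(90n^2)$. Then Proposition \ref{p:main}(a) applies to $E(t)/k(t)$. Each time $\rho$ is the inclusion, so the entries of $X$ generate the extension. The columns of $X$ are an $\FF_q$-basis of the solutions of $x^{(q)}=\Phi x$, where $\Phi=X^{(q)}X^{-1}$.

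Next we obtain the upper bound in Theorem \ref{t:bound}. Set $N=q^n$. We need $\eps\ge1/(42N^{3/2})$, and may assume that $\eps<1/42$. Elements of $\GL_n(q)$ have order less than $N$, which settles case (ii). In case (i) we have $m<N$. The group $G'=\Gal(E(t)/k(t))$ is normal in $G$, of index prime to $p$, so it is not a $p$-group. Hence the $\FF_pG'$-module $\FF_q^n$ has a nontrivial composition factor. Proposition \ref{p:main}(c), applied to this factor, gives $N\ge4$ and $\delta\ge1/(4\sqrt N)$. Therefore
\[
\eps\ge\min\Bigl(\frac1{36N^{3/2}},\frac1{80N}\Bigr)\ge\frac1{40N^{3/2}}.
\]
The examples for Theorem \ref{t:bound} are given in Section \ref{s:converse}.

\section{Proof of Proposition \ref{p:main}}
The invariant $\sigma_P$ measures how much differentiation can raise the order of a pole.

\begin{lemma}\label{l:theta}
Let $E/K$ be Galois, let $s$ be a uniformizer at a place $P$ of $K$, and let $v$ be a valuation of $E$ above $P$ with $v(s)=1$. Set $\theta=s\,d/ds$. Then $v(\theta y)\ge v(y)-\sigma_P$ for all $y\in E$, with equality if $y$ is a uniformizer for $v$. If $t^m=s$ with $p\nmid m$, then passing to $E(t)/K(t)$ multiplies $\sigma_P$ by $m$.
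\end{lemma}
\begin{proof}
For a uniformizer $\pi$ we have $\theta=(\theta\pi/\pi)\cdot\pi\,d/d\pi$ and $v(\theta\pi/\pi)=1-1/e-d/e=-\sigma_P$. This gives the first claim. As $E(t)/E$ is tame, $v(\theta\pi/\pi)$ does not change if we replace $\pi$ with a uniformizer of $E(t)$. The last claim follows, because $t\,d/dt=m\theta$ and $v(t)=1/m$.
\end{proof}

Set $R=k[t]$ in parts (a) and (c), and $R=k[t,t^{-1}]$ in part (b). Let $\mathcal O$ be the integral closure of $R$ in $E$. Since $\mathcal O/R$ is unramified, the derivations $\partial=d/dt$ and $\theta=t\partial$ preserve $\mathcal O$. They commute with $G$, have kernel $E^p$ on $E$, and satisfy $\partial^p=0$ and $\theta^p=\theta$.

For $i\in\mathbb Z/f\mathbb Z$ consider the module of row vectors
\[
M_i=\{x\in\mathcal O^n\mid \gamma(x)=x\,\rho(\gamma)^{(p^i)}\text{ for all }\gamma\in G\}.
\]
By Hilbert's Theorem 90, $M_i$ is free of rank $n$ over $R$, and any $n$ vectors in $M_i$ which are independent over $R$ form a basis of $E^n$. The module $M_i$ is stable under $\partial$ and $\theta$, and $x\mapsto x^{(p)}$ maps $M_{i-1}$ bijectively onto the kernel of $\partial$ on $M_i$.

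For (a) and (b) it suffices to find invertible matrices $X_i$ with rows in $M_i$, constant matrices $C_i$, and one-parameter subgroups $u_i$ of the required kind, such that
\begin{equation}\label{e:step}
X_{i-1}^{(p)}=C_i\,u_i(t)\,X_i\qquad(i\in\mathbb Z/f\mathbb Z).
\end{equation}
Indeed, we then have
\[
X_0^{(q)}=(C_1u_1(t))^{(p^{f-1})}(C_2u_2(t))^{(p^{f-2})}\cdots(C_fu_f(t))\,X_0,
\]
and moving the constant factors to the left produces a Lang matrix.

Fix a valuation $v_\infty$ of $E$ above $\infty$ with $v_\infty(t)=-1$. For $x=(x_1,\dots,x_n)\in M_i$ set $\norm x=-\min_jv_\infty(x_j)$. As $G$ acts on $x$ through invertible constant matrices, $\norm x$ does not depend on the choice of $v_\infty$.

Suppose now that $R=k[t]$, and set $\delta=\max(\sigma_\infty-1,0)$. A nonzero element of $\mathcal O$ cannot vanish at all places above $\infty$, so $\norm x\ge0$ for $x\ne0$. Lemma \ref{l:theta} gives
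\[
\norm{\partial x}\le\norm x+\delta.
\]
Let $h_i(r)$ be the dimension over $k$ of $\{x\in M_i\mid\norm x\le r\}$. The next lemma is the key step.

\begin{lemma}\label{l:main}
We have $h_i(r+\delta)\ge nr$ for all $i$ and all real $r\ge0$.
\end{lemma}
\begin{proof}
Filter $W=\{x\in M_{i+1}\mid\norm x\le pr+\delta\}$ by the kernels of the powers of $\partial$. For $0\le a\le p-1$, the map $\partial^a$ embeds $(W\cap\ker\partial^{a+1})/(W\cap\ker\partial^a)$ into
\[
\{x\in M_{i+1}\mid\partial x=0,\ \norm x\le p(r+\delta)\}.
\]
Taking $p$-th roots shows that this space has dimension $h_i(r+\delta)$. As $\partial^p=0$, we get $h_{i+1}(pr+\delta)\le p\,h_i(r+\delta)$. By induction,
\[
h_i(r+\delta)\ge p^{-j}h_{i+j}(p^jr+\delta)\qquad\text{for all }j\ge0.
\]
Multiplying bases of the finitely many modules $M_l$ by powers of $t$, we see that $h_l(r')\ge nr'-O(1)$, uniformly in $l$ and $r'$. Now let $j\to\infty$.
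\end{proof}

\begin{proof}[Proof of (a)]
The space $H_i=\{x\in M_i\mid\norm x<1\}$ meets $tM_i$ trivially, so $\dim H_i\le n$. As $\delta<1/(2n)$, there is $r$ with $1-1/n<r<1-2\delta$. Lemma \ref{l:main} gives $h_i(r+\delta)\ge n$. Thus $\dim H_i=n$, and every $x\in H_i$ satisfies $\norm x\le r+\delta$. Hence $\norm{\partial x}\le r+2\delta<1$, so $H_i$ is stable under $\partial$.

Let the rows of $X_i$ be a basis of $H_i$. They are independent modulo $tM_i$, so $X_i$ is invertible. We have $\partial X_i=-A_iX_i$ with a constant matrix $A_i$, and $A_i^p=0$ because $\partial^p=0$. So $\partial$ annihilates $\exp(tA_i)X_i$. This matrix therefore equals $Z^{(p)}$, where the rows of $Z$ lie in $M_{i-1}$. Each row $x$ of $\exp(tA_i)X_i$ satisfies $\norm x<p$, so the rows of $Z$ lie in $H_{i-1}$. Thus $X_{i-1}Z^{-1}$ is constant, and \eqref{e:step} follows.
\end{proof}

\begin{proof}[Proof of (c)]
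The affine line has no nontrivial tame cover, so $G$ has no nontrivial quotient of order prime to $p$. Hence $n\ge2$. Set $J=\lfloor n/2\rfloor\ge1$, and suppose that $(3p^J+1)\delta<1$. In particular $5\delta<1$.

Here $f=1$, and we write $M$ for $M_0$. Let $M^*$ be the corresponding module for the dual representation. For $x\in M$ and $y\in M^*$, the product $\langle x,y\rangle=\sum x_jy_j$ is $G$-invariant. So it is a polynomial in $t$ of degree at most $\norm x+\norm y$, and it is constant if $\norm x+\norm y<1$.

Choose $0\ne x\in M$ with $\norm x$ minimal. Lemma \ref{l:main} with small $r>0$ gives $\norm x\le\delta$. If $\norm x=0$, then $x$ would be a constant vector fixed by $\rho$, which is impossible. So $\norm x>0$, and by minimality $x$ is not a $p$-th power. Thus $\partial x\ne0$. In the same way we find $y\in M^*$ with $\norm y\le\delta$ and $\partial y\ne0$.

We claim that there is $z\in M$ with
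\[
\norm z\le2\delta,\qquad\partial z\ne0,\qquad\langle\partial z,\partial y\rangle=0.
\]
If $\partial^2x=0$, take $z=x$. Then $\langle\partial x,\partial y\rangle$ is the derivative of the constant $\langle\partial x,y\rangle$. Otherwise $\partial x$ and $\partial^2x$ are independent over $k$, as $\partial$ is nilpotent. Their products with $\partial y$ are constants, so a suitable $z\in kx+k\,\partial x$ works.

For $1\le j\le J$ we have
\[
\langle(\partial z)^{(p^j)},\partial y\rangle=\partial\langle(\partial z)^{(p^j)},y\rangle=0,\qquad
\langle\partial z,(\partial y)^{(p^j)}\rangle=\partial\langle z,(\partial y)^{(p^j)}\rangle=0,
\]
because the polynomials being differentiated have degree at most $(3p^J+1)\delta<1$. So, over the perfect closure of $E$, the vector $\partial y$ is orthogonal to $(\partial z)^{(p^j)}$ for $-J\le j\le J$.

The $\FF_p$-linear relations among the entries of $\partial z$ form a proper $G$-submodule of $\FF_p^n$, so there are none. By the Moore determinant, any $n$ consecutive vectors $(\partial z)^{(p^j)}$ are linearly independent. As $2J+1\ge n$, we get $\partial y=0$, a contradiction.
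\end{proof}

\begin{proof}[Proof of (b)]
Now $R=k[t,t^{-1}]$. Fix a valuation $v_0$ of $E$ above $0$ with $v_0(t)=1$. To $0\ne x\in M_i$ we attach the interval
\[
J(x)=[\,\min_jv_0(x_j),\ \norm x\,].
\]
Again this does not depend on the choice of the valuations. It is not empty, because a nonzero entry of $x$ has a divisor of degree $0$. Let $\ell(x)$ be its length. We have
\[
J(tx)=J(x)+1,\qquad J(x^{(p)})=pJ(x),\qquad J(\theta x)\subseteq J(x)+[-\sigma_0,\sigma_\infty],
\]
the last by Lemma \ref{l:theta} whenever $\theta x\ne0$. Set $\delta=\sigma_0+\sigma_\infty$, choose $\delta'$ with $\delta<\delta'<1/(2n)$, and call $x$ \emph{short} if $\ell(x)\le\delta'$.

As $\theta^p=\theta$, each $x\in M_i$ is the sum of its components in the eigenspaces of $\theta$. A nonzero component has the form $t^ay^{(p)}$ with $y\in M_{i-1}$. It is obtained from $x$ by applying a polynomial in $\theta$ of degree at most $p-1$. Therefore
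\begin{equation}\label{e:short}
\ell(y)\le\frac{\ell(x)+(p-1)\delta}{p}.
\end{equation}
If $x$ runs through a basis of $E^n$, then the resulting vectors $y$ span $E^n$. Iterating \eqref{e:short}, we see that each $M_i$ contains a basis $\mathcal B_i$ of $E^n$ consisting of short vectors.

In $\mathbb R/\mathbb Z$, the $n$ intervals attached to $\mathcal B_i$ miss an arc of length at least $1/n-\delta'>\delta'$. After multiplying the vectors by powers of $t$, we may assume that all these intervals lie in a closed interval $J_i$ of length less than $1-\delta'$. Let $H_i$ be the $k$-space consisting of $0$ and all $x\in M_i$ with
\[
J(x)\subseteq J_i+[-\sigma_0,\sigma_\infty].
\]
Its nonzero elements satisfy $\ell(x)<1$. Since $\ell((t-c)y)=\ell(y)+1$ for $c\in k^\times$, the space $H_i$ embeds into $M_i/(t-c)M_i$ for every such $c$. Hence $\mathcal B_i$ is a $k$-basis of $H_i$ and an $R$-basis of $M_i$. It follows that $J(x)\subseteq J_i$ for all nonzero $x\in H_i$, and that $\theta H_i\subseteq H_i$.

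Every short $y\in M_i$ lies in $t^aH_i$ for some integer $a$. To see this, write $y=\sum_{j=a}^bt^jy_j$ with $y_j\in H_i$ and $y_a,y_b\ne0$. The intervals $J_i+j$ are disjoint, so the left end of $J(y)$ lies in $J_i+a$ and the right end lies in $J_i+b$. If $a<b$, this gives $\ell(y)>\delta'$.

The $\theta$-components of the vectors in $\mathcal B_i$ lie in $H_i$ and span it. By \eqref{e:short} and the previous paragraph, each of them has the form $t^ay^{(p)}$ with $y\in H_{i-1}$. Let $X_i$ be the matrix with rows $\mathcal B_i$. Choosing a basis of $H_i$ among these components, we get
\[
C'X_i=\diag(t^{a_1},\dots,t^{a_n})\,(C''X_{i-1})^{(p)}
\]
with $C',C''\in\GL_n(k)$. This is a relation of the form \eqref{e:step}.
\end{proof}

\begin{remark}
Recovering a vector bundle from the horizontal sections of its Frobenius pull-back is Cartier descent, see \cite[Theorem 5.1]{Katz}. Lemma \ref{l:main} and \eqref{e:short} are in the spirit of the estimates for the instability of Frobenius pull-backs in \cite{SB}. The description of Galois extensions by systems $x^{(q)}=\Phi x$ is developed in \cite{Mat}, and the construction of covers of the affine line from the Lang map is due to Nori \cite{Nori}.
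\end{remark}

\section{Proof of Proposition \ref{p:ram}}
The division into cases below goes back to Stichtenoth \cite{Sti}. We use the facts about ramification groups in \cite[Chapter IV]{Serre}.

Consider a wildly ramified place with ramification groups $I_0\ge I_1\ge\cdots$. Write $w=\abs{I_1}$ and $e=cw$, so that $I_0$ is the semidirect product of $I_1$ and a cyclic group of order $c$. Set
\[
S=e\sigma_P=\sum_{i\ge1}(\abs{I_i}-1).
\]
Then $d/e=1+(S-1)/e$, and
\begin{equation}\label{e:div}
w\le S+1,\qquad c\mid S,\qquad c\mid[I_1:I_2]-1.
\end{equation}
The first relation is clear. The third holds because the cyclic group acts on $I_1/I_2$ through a faithful character. For the second, choose a uniformizer $\pi$ on which the cyclic group acts by roots of unity. A uniformizer of $K$ is then a power series in $\pi^c$, and $d+1=S+e$ is the least exponent prime to $p$ occurring in it.

In particular, $S=1$ forces $e=d=2$. If $S\ge2$, then
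\begin{equation}\label{e:half}
\frac{S-1}e\ge\frac{\sigma_P}2\ge\frac1{4c}.
\end{equation}

The Hurwitz formula reads $\eps=2g_K-2+\sum_Pd/e$, where $g_K$ is the genus of $K$. A ramified place contributes at least $1/2$, and a wild one at least $1$. As $0<\eps<1/42$, we have $g_K=0$, and as in the classical Hurwitz bound some place is wild. The other ramified places contribute at most $1+\eps$ in total. So they consist of one wild place, or two tame places of index $2$, or at most one tame place.

If there are two wild places, both with $S\ge2$, then $\eps$ is the sum of the two numbers $(S-1)/e$. By \eqref{e:half}, case (ii) holds with $k(t)=K$.

Next suppose that, apart from a wild place $P$, the ramified places are two tame ones of index $2$, or a wild one with $S=1$. Then $\eps=(S-1)/e$ at $P$, so $S\ge2$ there. There is a rational quadratic extension of $K$ which ramifies exactly at the other places and has the same completions there as $E$. It is a Kummer extension in the first case. In the second case it is given by $y^2+y=b/s$, where $b\in k^\times$ and $s$ is a generator of $K$ vanishing at the wild place with $S=1$. The place $P$ splits in it. Choose a generator $t$ whose zero and pole lie above $P$. Then $\sigma_0=\sigma_\infty=\sigma_P$, and (ii) follows from \eqref{e:half}.

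In the remaining case $K=k(s)$, the place $\infty$ is wild, and $0$ is tame of index $m\ge1$. We have $\eps=(S-1)/e-1/m$. So $S\ge2$, and $\sigma_\infty\le2(\eps+1/m)$ by \eqref{e:half}. The statement about $E(t)/k(t)$ follows from Abhyankar's Lemma and Lemma \ref{l:theta}. With the positive integer $D=m(S-1)-e$ we have
\[
\eps=\frac D{em},\qquad\delta=\frac{D+m}e>0.
\]
If $8D>m$, then $\eps>\delta/(9m)$.

So assume that $m\ge8D\ge8$. Then $cw=e\ge m(S-9/8)$. Together with \eqref{e:div} this gives $S(S+1)\ge8S-9$, hence $S\ge6$. Therefore
\[
c\ge m\,\frac{S-9/8}{S+1}>\frac{9m}{16}.
\]
The number $D+m=mS-e$ is a multiple of $c$, and it is at most $9m/8<2c$. Thus $c=D+m\ge9$ and $\delta=1/w$. Writing $S=ac$, we get $w=am-1$ and
\[
S_2:=\sum_{i\ge2}(\abs{I_i}-1)=S-(w-1)=aD+2.
\]
By \eqref{e:div}, $c$ divides $S-(w-\abs{I_2})=S_2+\abs{I_2}-1$. This number is positive and at most $2S_2$. Hence $aD\ge c/2-2\ge5c/18$, and
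\[
\frac\eps{\delta^2}=\frac{Dw}{cm}\ge\frac78\cdot\frac{aD}c>\frac15.
\]
This completes the proof of Proposition \ref{p:ram}.

\section{A converse, and the examples for Theorem \ref{t:bound}}\label{s:converse}
Let $E/k(t)$ be Galois, and let $v$ be a valuation of $E$ above $P\in\{0,\infty\}$ with $v(t)=\pm1$. Let $T\colon E\to E[[a]]$ be the Taylor expansion, that is, the $k$-embedding with $T(t)=t(1+a)$ and $T(y)\equiv y\pmod a$. For $\eta\ge0$ let $\mathcal A_\eta$ be the ring of series $\sum y_ia^i$ for which $v(y_i)+i\eta$ is bounded below.

\begin{lemma}\label{l:taylor}
If $T$ maps a set of generators of $E/k(t)$ into $\mathcal A_\eta$, then $\sigma_P\le\eta$.
\end{lemma}
\begin{proof}
For $c\in k$, the series $T(t-c)=(t-c)(1+at/(t-c))$ is a unit of $\mathcal A_\eta$. Thus $T(k(t))\subseteq\mathcal A_\eta$, and so $T(E)\subseteq\mathcal A_\eta$. For $y\ne0$, the series $T(y)=y+(\theta y)a+\cdots$ is then a unit, and has no zero in the disc $v(a)>\eta$. Its Newton polygon shows that $v(\theta y)+\eta\ge v(y)$. Now take a uniformizer for $y$ and use Lemma \ref{l:theta}.
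\end{proof}

\begin{proposition}\label{p:converse}
Let $C\in\GL_n(k)$, and let $u$ be a one-parameter subgroup whose entries involve only powers $t^j$ with $\abs j\le b$. Let $G$ be the Galois group and $g$ the genus of the splitting field of $x^{(q)}=Cu(t)x$ over $k(t)$. Then
\[
2g-2\le\frac{4b}{q-1}\abs G.
\]
\end{proposition}
\begin{proof}
The Lang map is \'etale. So the extension is unramified outside $\infty$ in the additive case, and outside $\{0,\infty\}$ in the multiplicative case. Let $P$ be one of these places, and let $X$ be a fundamental matrix of solutions. Set $\beta=b/(q-1)$. The equations $X^{(q)}=Cu(t)X$ and $(X^{-1})^{(q)}=X^{-1}u(t)^{-1}C^{-1}$ show that the entries of $X$ and $X^{-1}$ have valuation at least $-\beta$.

The matrix $Z=X^{-1}T(X)$ satisfies $Z=BZ^{(q)}$, where
\[
B=X^{-1}u(-ta)X\qquad\text{or}\qquad B=X^{-1}u\bigl((1+a)^{-1}\bigr)X,
\]
respectively. Set $\eta=1+2\beta$ in the first case and $\eta=2\beta$ in the second. Then $B\equiv1\pmod a$, and the coefficient of $a^i$ in $B$ has valuation at least $-i\eta$. The same holds for $Z=BB^{(q)}B^{(q^2)}\cdots$. Thus $\sigma_P\le\eta$ by Lemma \ref{l:taylor}. The claim follows from the Hurwitz formula, since $d/e<1+\sigma_P$.
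\end{proof}

\begin{remark}
In the additive case we can take $b=n-1$. So let $p>400n^3$, and consider an unramified Galois cover of the affine line of genus $g\ge2$ with group $G\le\GL_n(p)$. Then $\abs G>200n^2(g-1)$ holds if and only if the cover is defined by a system $x^{(p)}=C\exp(tA)x$ of size $n$.
\end{remark}

We now prove the second assertion of Theorem \ref{t:bound}, using one of Abhyankar's trinomials \cite{Abh}. Let $p=2$, let $n=2j+1\ge5$ be a prime, and set $N=2^n$, $r=2^j$, $m=N-1$ and
\[
P(X)=X^N+tX^r+X.
\]
Choose $b$ with $b(r-1)\equiv1\pmod m$. Then $L(X)=t^{bN}P(t^{-b}X)$ has coefficients in $K=k(t^m)$. Let $E$ be its splitting field over $K$, with group $G\le\GL_n(2)$ and genus $g$.

Since $P'(X)=1$, the extension $E(t)/k(t)$ is unramified outside $\infty$. It is nontrivial, so $\abs G$ is even. At $t=0$ the nonzero roots of $L$ have $t$-adic valuation $b$, which is prime to $m$. So the inertia group of $E/K$ at $0$ is cyclic of order $m$ and permutes these roots regularly. By Kantor's theorem \cite{Kan}, as used in \cite{Mue}, such a group $G$ equals $\GL_n(2)$ or lies in $\gL_1(2^n)$, because $n$ is prime. The latter group has odd order. Hence $G=\GL_n(2)$. This group does not act faithfully on a curve of genus $0$ or $1$, so $g\ge2$.

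Let $v$ be a valuation of $E(t)$ with $v(t)=-1$, and let $z$ be a root of $P$. Then $v(z^r)\ge-1/(2r-1)$, and $h=T(z)-z$ satisfies
\[
h=atz^r+t(1+a)h^r+h^N.
\]
Set $\eta=1+1/(r-1)+1/(2r-1)$. By induction on $i$, the coefficient of $a^i$ in $h$ has valuation at least $1/(r-1)-i\eta$. Lemmas \ref{l:taylor} and \ref{l:theta} show that $E/K$ satisfies $m\sigma_\infty\le\eta\le1+3/r$. Therefore
\[
\frac{2g-2}{\abs G}<\sigma_\infty-\frac1m\le\frac3{rm}<\frac6{N^{3/2}},
\]
as required.

\section{Covers of small genus and proof of Theorem \ref{t:exc}}
\begin{corollary}\label{c:genus}
Let $E/k(s)$ be a Galois extension with group $G$, where $E$ has genus at least $2$. The conclusion of Theorem \ref{t:main} holds in each of the following cases.
\begin{itemize}
\item[(a)] $E$ is the splitting field of a separable $q$-linearized polynomial of $q$-degree $n$, each root generates over $k(s)$ a field of genus at most $1$, and $q>200n^2$.
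\item[(b)] $E$ is the Galois closure of an indecomposable cover of genus $g_0$, the socle of $G$ is a simple group of Lie type over $\FF_q$ other than $\PSL_2(q)$, and $q$ is large in terms of $g_0$ and the rank. Here one may use any faithful representation of $G$ of degree $n\le q^{1/3}$ over a finite field of characteristic $p$, and such representations exist.
\end{itemize}
\end{corollary}
\begin{proof}
Let $G$ act on $N$ points, each nontrivial element fixing at most $\varphi N$ of them. A subgroup $I$ then satisfies $N-\mathrm{orb}(I)\ge N(1-\varphi)(1-1/\abs I)$, where $\mathrm{orb}(I)$ is its number of orbits. A place contributes $\sum_{i\ge0}(N-\mathrm{orb}(I_i))/[I_0:I_i]$ to the different of the associated cover of degree $N$, hence at least $N(1-\varphi)d/e$. If $g_1,g_2,\dots$ are the genera of the components of this cover, we obtain
\[
(1-\varphi)\eps\le2\varphi+\frac1N\sum_j(2g_j-2).
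\]

In (a) we use the action on the nonzero roots. There $\varphi<1/q$, so $\eps<2/(q-1)\le1/(100n^2)$.

In (b), Liebeck and Saxl \cite[Theorem 1]{LS} give $\varphi\le4/(3q)$ for large $q$. Also $N\ge q$, so $\eps=O(1/q)$, which suffices. To get a faithful representation of degree $O(\log q)$, induce a nontrivial composition factor of the adjoint module from the socle to $G$.
\end{proof}

We turn to Theorem \ref{t:exc}. Let $\mathbf G$ be a simple algebraic group with a Steinberg endomorphism $F$, set $G=\mathbf G^F$, and let $u(t)$ be a root subgroup. By the Lang--Steinberg theorem,
\[
Y=\{(h,t)\in\mathbf G\times\mathbb A^1\mid h=u(t)F(h)\}
\]
is an \'etale $G$-torsor over the $t$-line, where $G$ acts from the right.

Let $W$ be a $\mathbf G$-module with a $q$-semilinear bijection $F$ such that $F(hx)=F(h)F(x)$, and let $\Omega\subset W$ be stable under $\mathbf G$ and $F$. The map $(h,t,x_0)\mapsto(hx_0,t)$ identifies the points of the curve $Z=(Y\times\Omega^F)/G$ with the solutions of
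\begin{equation}\label{e:Z}
x=u(t)F(x),\qquad x\in\Omega.
\end{equation}
If $Z$ has an injective morphism to an irreducible curve, then $Z$ is irreducible. Moreover the two curves have the same genus, since the morphism is purely inseparable.

In both of our cases, $G$ acts on $\Omega^F/\FF_q^\times$ as on the cosets of a parabolic subgroup $P$, whose index is the degree stated in Theorem \ref{t:exc}. By the list of factorizations of exceptional groups in \cite{HLS}, no proper subgroup of $G$ is transitive on $G/P$. So if $Z$ is irreducible, then so is $Y$.

\begin{proof}[Proof for $G_2(q)$]
Let $W$ be the space of split octonions of trace $0$, with norm form $Q$, and let $\Omega$ be the set of nonzero singular vectors. The weights of $W$ are $0$ and the short roots $\omega_0,\dots,\omega_5$, in cyclic order. In the corresponding coordinates $x_*,x_0,\dots,x_5$ we have
\[
Q(x)=\pm x_*^2\pm x_0x_3\pm x_1x_4\pm x_2x_5.
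\]
The signs will not matter. Let $\dot w$ represent the rotation $\omega_j\mapsto\omega_{j+1}$, set $F(x)=u_{\omega_0}(1)\,\dot w\,x^{(q)}$, and let $u(t)$ belong to the long root $\omega_0+\omega_1$. Then $G\cong G_2(q)$, and \eqref{e:Z} includes the equations
\begin{gather*}
x_2=\pm x_1^q,\qquad x_3=\pm x_2^q,\qquad x_4=\pm x_3^q,\qquad x_5=\pm x_4^q\pm x_4,\\
x_*=\pm x_*^q\pm x_3,\qquad x_1=\pm x_0^q\pm x_2\pm tx_3.
\end{gather*}
So $x_*$ determines $x_1,\dots,x_5$. If $x_3=0$, then these five coordinates vanish. In that case $Q(x)=0$ gives $x_*=0$ and the last equation gives $x_0=0$, contrary to $x\ne0$. Thus $x_3\ne0$. Now $Q(x)=0$ determines $x_0$, and the last equation determines $t$.

Hence $x_*\colon Z\to\mathbb A^1$ is injective, and $Z$ is irreducible and rational. By L\"uroth's theorem its quotient $Y/P$ is rational, and $Y/P\to\mathbb A^1$ gives the required function.
\end{proof}

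\begin{proof}[Proof for ${}^3D_4(q)$]
Consider the lattice $\mathbb Z[\tau]$ with $\tau^4-\tau^2+1=0$, and set $a_j=\tau^j$ and $b_j=a_{j+1}-a_j$ for $j\in\mathbb Z/12\mathbb Z$. The values
\[
(a_j,a_0)=2,\ 1,\ 1,\ 0,\ -1,\ -1,\ -2\qquad(j=0,\dots,6)
\]
define a $\tau$-invariant symmetric form. It is even and positive definite of determinant $4$, so the lattice is the root lattice $D_4$. Its roots are the $a_j$ and the $b_j$. No signed permutation of four coordinates has order $12$, so $\tau$ induces a triality.

Let $\mathbf G$ be adjoint of type $D_4$ with split maximal torus $\mathbf T$. Let $F$ be the $q$-Frobenius followed by an automorphism which normalizes $\mathbf T$ and induces $\tau$. Then $G\cong{}^3D_4(q)$, and $\mathbf T^F$ has order $m=q^4-q^2+1$. Let $W$ be the Lie algebra, let $\Omega$ be the orbit of the root vectors $e_\gamma$, and let $u(t)$ belong to $a_0$. For a root $\gamma\ne a_0$, equation \eqref{e:Z} gives
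\begin{equation}\label{e:roots}
x_\gamma=
\begin{cases}
\pm x_{\tau^{-1}\gamma}^q&\text{if }(\gamma,a_0)\le0,\\
\pm x_{\tau^{-1}\gamma}^q\pm tx_{\gamma-a_0}&\text{if }(\gamma,a_0)=1.
\end{cases}
\end{equation}
With $A=x_{a_3}$ and $B=x_{b_0}$ we get
\[
x_{a_j}=\pm A^{q^{j-3}}\quad(2\le j\le9),\qquad x_{b_j}=\pm B^{q^j}\quad(0\le j\le5).
\]
These include the nine coordinates $x_\gamma$ with $(\gamma,a_0)<0$, which belong to $a_4,\dots,a_8$, $b_0$, $b_2$, $b_3$ and $b_5$.

A sum of two orthogonal roots can be written as a sum of two roots in exactly three ways, and on $\Omega$ the three products of coordinates satisfy a Pl\"ucker relation. The identities
\[
a_3+a_6=a_4+b_2=a_5+b_0,\qquad b_0+b_3=a_4+b_5=a_6+b_{10}
\]
therefore yield
\begin{equation}\label{e:pl}
A^{q^3+1}=\pm A^qB^{q^2}\pm A^{q^2}B,\qquad B^{q^3+1}=\pm A^qB^{q^5}\pm A^{q^3}x_{b_{10}}.
\end{equation}
If $A=0$, then $B=0$ and the terms with $t$ in \eqref{e:roots} vanish. Then all root coordinates of $x$ are $0$, which is impossible on $\Omega$. So $A\ne0$, and $B\ne0$ by \eqref{e:pl}.

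As $x_{-a_0}=x_{a_6}\ne0$, we can write $x=y\cdot ce_{-a_0}$, where $c\in k^\times$ and $y$ lies in the Heisenberg group generated by the root subgroups with $(\gamma,a_0)>0$. The nine coordinates above determine $c$, and they determine $y$ modulo the center $u(k)$ of this group. Since $u(s)$ adds $\pm sx_{a_4}$ to $x_{a_2}$, the pair $(A,B)$ determines $x$. It then determines $t$, by \eqref{e:roots} with $\gamma=a_2$.

Thus $Z$ maps injectively to the curve $Z'$ in the torus $AB\ne0$ defined by
\[
U+V=1,\qquad U=\pm A^{q-q^3-1}B^{q^2},\qquad V=\pm A^{q^2-q^3-1}B.
\]
Up to signs, $(A,B)\mapsto(U,V)$ is an isogeny of degree $(q-1)m$, which is prime to $p$. The functions $U$ and $1-U$ are multiplicatively independent modulo $l$-th powers for every prime $l$. By Kummer theory $Z'$ is irreducible, and so are $Z$ and $Y$.

The group $\Gamma=\mathbf T^F\times\FF_q^\times$ acts on $Z$ by $(x,t)\mapsto(\lambda\,s\cdot x,\,a_0(s)t)$, where $s\in\mathbf T^F$ and $\lambda\in\FF_q^\times$. The character $a_0$ is injective on $\mathbf T^F$, because the $a_j$ span the root lattice and their values on $\mathbf T^F$ are powers of $a_0$. So the action is faithful. It multiplies $A$ and $B$ by characters and preserves $Z'$, hence it fixes $U$ and $V$. As $\abs\Gamma=(q-1)m$, the quotient $Z'/\Gamma$ is birational to the line $U+V=1$. Thus $Z/\Gamma$ is rational.

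Finally, $\mathbf T^F$ acts on $Y$ by $(h,t)\mapsto(sh,a_0(s)t)$, and this action commutes with $G$. So $\mathbf T^F\backslash Y$ is a Galois cover of the $t^m$-line with group $G$. Its quotient by $P$ is the rational curve $Z/\Gamma$.
\end{proof}

\begin{remark}
The groups $G_2(q)$ and ${}^3D_4(q)$ were realized as Galois groups of explicit additive polynomials by Malle \cite{Mal} and by Albert and Maier \cite{AM}, following Matzat \cite{Mat}. The idea of multiplying a Coxeter element by root subgroups, which is Steinberg's cross-section, is taken from this work. What Theorem \ref{t:exc} adds is a quotient of genus zero.

We do not determine all Lang matrices which lead to genus zero. In particular, we leave open whether groups of type ${}^2F_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$ occur for infinitely many $q$. Corollary \ref{c:genus}(b) reduces this question, for almost simple monodromy groups, to the curves of Theorem \ref{t:main}.

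Theorem \ref{t:main} and the upper bound in Theorem \ref{t:bound} do not depend on the classification of the finite simple groups. For the status of Kantor's theorem in this respect, see the last remark of \cite{Mue}. The classification enters only through \cite{LS} and \cite{HLS}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Abh} S.~S. Abhyankar, Nice equations for nice groups, \emph{Israel J. Math.} 88 (1994), 1--23.
\bibitem{AM} M. Albert and A. Maier, Additive polynomials for finite groups of Lie type, \emph{Israel J. Math.} 186 (2011), 125--195.
\bibitem{Bur} T.~C. Burness, Simple groups, fixed point ratios and applications, arXiv:1707.03564.
\bibitem{GM} R. Gow and G. McGuire, On Galois groups of linearized polynomials related to the general linear group of prime degree, \emph{J. Number Theory} 253 (2023).
\bibitem{Gur} R.~M. Guralnick, Monodromy groups of coverings of curves, in \emph{Galois groups and fundamental groups}, MSRI Publ. 41 (2003), 1--46.
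\bibitem{Henn} H.-W. Henn, Funktionenk\"orper mit gro{\ss}er Automorphismengruppe, \emph{J. Reine Angew. Math.} 302 (1978), 96--115.
\bibitem{HLS} C. Hering, M.~W. Liebeck and J. Saxl, The factorizations of the finite exceptional groups of Lie type, \emph{J. Algebra} 106 (1987), 517--527.
\bibitem{Kan} W.~M. Kantor, Linear groups containing a Singer cycle, \emph{J. Algebra} 62 (1980), 232--234.
\bibitem{Katz} N.~M. Katz, Nilpotent connections and the monodromy theorem, \emph{Publ. Math. IH\'ES} 39 (1970), 175--232.
\bibitem{LS} M.~W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} 63 (1991), 266--314.
\bibitem{Mal} G. Malle, Explicit realization of the Dickson groups $G_2(q)$ as Galois groups, \emph{Pacific J. Math.} 212 (2003), 157--167.
\bibitem{Mat} B.~H. Matzat, Frobenius modules and Galois groups, in \emph{Galois theory and modular forms}, Kluwer, 2004.
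\bibitem{Mue} P. M\"uller, A note on Galois groups of linearized polynomials, arXiv preprint, 2023.
\bibitem{Nak} S. Nakajima, $p$-ranks and automorphism groups of algebraic curves, \emph{Trans. Amer. Math. Soc.} 303 (1987), 595--607.
\bibitem{Nori} M.~V. Nori, Unramified coverings of the affine line in positive characteristic, in \emph{Algebraic geometry and its applications}, Springer, 1994, 209--212.
\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem{SB} N.~I. Shepherd-Barron, Semi-stability and reduction mod $p$, \emph{Topology} 37 (1998), 659--664.
\bibitem{Sti} H. Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I, \emph{Arch. Math.} 24 (1973), 527--544.
\bibitem{Taf1} S. Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, arXiv:2610.05562.
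\bibitem{Taf2} S. Tafazolian, A classification of zero $p$-rank curves with large automorphism groups in odd characteristic, arXiv:2609.33185.
\end{thebibliography}
\end{document}
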